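\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\Pv{\mathcal{P}}
\def\Sol{\mathcal{S}}
\def\k{\kappa}
\def\RH{\mathrm{RH}}
\def\LTV{\mathrm{LTV}}
\def\SL{\mathrm{SL}_2}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\Box$\par\medskip}
\title{\bf Painlev\'e VI at Infinity and Finite Orbits\\ of Square-Type Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Near the Okamoto divisor, the Riemann-Hilbert correspondence of Painlev\'e VI is the classifying map of Loray, Touzet and Voronin. This proves a conjecture of Espejo-Ramos, Loray and Ortiz-Bobadilla for all parameters. We also answer their question on finite orbits of the modular group in the moduli space of square-type neighborhoods by classifying these orbits. They depend on arbitrary convergent power series. Those carrying a nonconstant meromorphic function are exactly the toric covers of the Painlev\'e VI neighborhoods.
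\end{abstract}

\section{Introduction}

This article concerns the space of initial conditions of the sixth Painlev\'e equation near its divisor at infinity. We show that the Riemann-Hilbert correspondence there can be recovered from the complex structure of the neighborhood. We then find all neighborhoods that share the modular symmetry of Painlev\'e VI, and single out Painlev\'e VI among them.

To state the results, fix $t\in\P^1-\{0,1,\infty\}$ and $\k=(\k_0,\dots,\k_4)\in\C^5$ with $2\k_0+\k_1+\k_2+\k_3+\k_4=1$. Okamoto's space of initial conditions $M_t(\k)$ is the complement of a divisor of Kodaira type $I_0^*$ in a rational surface \cite{Okamoto}. The Riemann-Hilbert correspondence $\RH$ is a transcendental map from $M_t(\k)$ onto a cubic surface
\begin{equation}\label{cubic}
\Sol(\theta):\quad x_1x_2x_3+x_1^2+x_2^2+x_3^2-\theta_1x_1-\theta_2x_2-\theta_3x_3+\theta_4=0 .
\end{equation}
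The parameter $\theta$ depends on $\k$, and every $\theta\in\C^4$ occurs. The closure of $\Sol(\theta)$ in $\P^3$ is smooth along its three lines at infinity. Let $\overline{\Sol}(\theta)$ be obtained by contracting the line on which $x_3$ is finite. Its boundary $\partial$ is a cycle of two rational curves of self-intersection zero.

\begin{definition}\label{def:square}
A {\sl square-type neighborhood} $(V,D)$ is a germ of a smooth complex surface along a normal crossing cycle $D=L_1\cup L_2\cup L_3\cup L_4$ of smooth rational curves with $L_i^2=0$. We write $\N$ for the set of their classes under isomorphisms respecting the numbering. The {\sl Painlev\'e neighborhood} $V_\theta$ is the connected unramified double cover of the germ $(\overline{\Sol}(\theta),\partial)$, with $L_1$ and $L_3$ lying over $\{x_1=\infty\}$.
\end{definition}

Loray, Touzet and Voronin \cite{LTV} classified the neighborhoods $(U,C)$ of an elliptic curve with trivial normal bundle and Ueda type one. Their invariant is a square-type neighborhood, and it comes with a biholomorphism $\LTV:U-C\to V-D$. By work of Espejo-Ramos, a neighborhood of an $I_0^*$ divisor is a resolved quotient of such a $U$ by an involution, and $\LTV$ descends to a map $\underline{\LTV}$ with values in a quotient $\underline V$ of $V$; see \cite[\S4]{ELO}. The construction uses a basis of the period lattice of $C$. Changing the basis gives an action of $\SL(\Z)$ on $\N$, by blowing up corners of $D$ and contracting to another square \cite[\S1.6]{LTV}. The Painlev\'e neighborhoods are fixed by the principal congruence subgroup $\Gamma_2$ of level two \cite[\S6]{ELO}.

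Espejo-Ramos, Loray and Ortiz-Bobadilla posed the following, the first as a conjecture and the second as an open question \cite[\S\S5--6]{ELO}.

\begin{problem}\label{prob}
(1) Does $\RH$ coincide with $\underline{\LTV}$ near the Okamoto divisor? (2) Does $\Gamma_2$ have other finite orbits in $\N$? Such orbits give rise to generalized isomonodromic deformations.
\end{problem}

We solve both parts. In the first, the period basis and the coordinates $x_i$ are attached to the same marking of $\P^1-\{0,t,1,\infty\}$, as explained in \S\ref{sec:okamoto}.

\begin{theorem}\label{thm:A}
For all $\k$ and $t$ there is an isomorphism of germs $\Phi:\underline V\to(\overline{\Sol}(\theta),\partial)$ such that $\RH=\Phi\circ\underline{\LTV}$ near the Okamoto divisor.
\end{theorem}

\begin{theorem}\label{thm:B}
Every triple $f=(f_1,f_2,f_3)$ of convergent power series in one variable with constant term $1$ determines a fixed point $V(f)\in\N$ of $\Gamma_2$, and the map $f\mapsto V(f)$ is finite-to-one. All finite orbits in $\N$ are given by Theorem~$\ref{thm:class}$ below.
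\end{theorem}

Thus Painlev\'e VI accounts for only four of infinitely many parameters. It is distinguished by the following property. A toric cover is a covering induced by an isogeny of $\C^\times\times\C^\times$; see Definition~\ref{def:cover}.

\begin{theorem}\label{thm:C}
A square-type neighborhood with finite orbit carries a nonconstant meromorphic function if and only if it is a toric cover of some $V_\theta$.
\end{theorem}

\begin{remark}
The growth of monodromy at infinity has been studied by WKB methods in \cite{Simpson,KNPS}. Theorem~\ref{thm:A} is an exact statement on a full punctured neighborhood. For Picard's parameters it reduces to Serre's classical example \cite[\S3]{ELO}. The closest result to Theorem~\ref{thm:C} is due to Abboud \cite{Abboud}: a smooth affine surface that is completable by a cycle of rational curves and has a non-elementary automorphism group is a torus or a cubic of Markov type. Here only an analytic germ along the cycle is given, and Theorem~\ref{thm:B} shows that symmetry alone no longer suffices.
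\end{remark}

The proofs rest on three ideas.
\begin{enumerate}
\item {\sl Upper bound.} A crude estimate shows that $x_1$ and $x_2$ become meromorphic on $V$, with at most simple poles. Compactness of the sides $L_i$ then turns this inequality into an isomorphism.
\item {\sl Stokes data.} Following Kontsevich and Soibelman \cite{KS}, we factor the gluing maps of $V$ into one factor for each rational ray. The modular group permutes the factors, so it is enough to find the factors fixed by a single Dehn twist and to check convergence.
\item {\sl Invariants of a twist.} If there is one nonconstant meromorphic function, the twists produce invariant ones. Three of these satisfy (\ref{cubic}).
\end{enumerate}

We describe the neighborhood of the Okamoto divisor in \S\ref{sec:okamoto} and prove Theorem~\ref{thm:A} in \S\ref{sec:RH}. Stokes data are introduced in \S\ref{sec:stokes} and used in \S\ref{sec:finite} to classify the finite orbits. Theorem~\ref{thm:C} is proved in \S\ref{sec:mero}.

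\section{Okamoto Surface}\label{sec:okamoto}

Put $(t_1,t_2,t_3,t_4)=(0,t,1,\infty)$. Compactify the total space of $\Omega^1_{\P^1}(t_1+\dots+t_4)$ by a section at infinity $E_0$, and write its points as $p\,dq$. Near $t_i$ put $\zeta=q-t_i$ (or $\zeta=1/q$ if $i=4$) and $p\,dq=v\,d\zeta/\zeta$. Blow up the points
\[
\zeta=0,\quad v=\nu_i\pm\k_i/2,\qquad\mbox{where}\quad \nu_i=\k_i/2\ \ (i\le3),\quad \nu_4=\k_0+\k_4/2 .
\]
If $\k_i=0$, the second center is the infinitely near point on the strict transform of the fiber. Let $E_1,\dots,E_4$ be the strict transforms of the four fibers. The Okamoto divisor is $2E_0+E_1+\dots+E_4$, and $M_t(\k)$ is its complement. Note that
\begin{equation}\label{fuchs}
2(\nu_1+\nu_2+\nu_3+\nu_4)=1 .
\end{equation}

A point $(q,p)$ with $q\ne t_i$ represents the equation $f''+a_1f'+a_2f=0$, where
\begin{equation}\label{ode}
\begin{split}
a_1&=\sum_{i=1}^3\frac{1-\k_i}{\xi-t_i}-\frac1{\xi-q},\\
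a_2&=\frac{1}{\xi(\xi-1)}\left\{\k_0(\k_0+\k_4)+\frac{q(q-1)p}{\xi-q}-\frac{h}{\xi-t}\right\}.
\end{split}
\end{equation}
Here $h$ is $t(t-1)$ times the Hamiltonian of Painlev\'e VI. It is a polynomial in $(q,p)$ of the form $q(q-1)(q-t)p^2+O(p)$. The map $\RH$ sends $(q,p)$ to the monodromy of this equation, normalized into $\SL(\C)$ by a character depending only on $\k$.

\begin{theorem}[\cite{IIS1,IIS2}]\label{thm:IIS}
For all $\k$ this map extends to a surjective holomorphic map $\RH:M_t(\k)\to\Sol(\theta)$.
\end{theorem}

Let $\varpi:C=\C/(\Z+\tau\Z)\to\P^1$ be the double cover branched over the $t_i$. For a primitive period $\omega$, a segment $z_0+[0,1]\,\omega$ missing the ramification points projects to a simple loop $\gamma_\omega$, whose unoriented homotopy class does not depend on $z_0$. We match the markings by requiring that $x_1$ and $x_2$ be the traces along $\gamma_1$ and $\gamma_\tau$.

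Contract $E_1,\dots,E_4$ to four nodes. The germ $(U,C)$ is the double cover of a neighborhood of the image of $E_0$ that is branched at these nodes and extends $\varpi$. Above the $i$-th node it has coordinates $(s,y)$ in which $C=\{y=0\}$, the covering involution is $\iota(s,y)=(-s,-y)$, and
\begin{equation}\label{node}
\zeta=s^2-\k_i^2y^2/4,\qquad v=s/y+\nu_i .
\end{equation}
Indeed, these formulas give $\zeta=y^2(v-\nu_i-\k_i/2)(v-\nu_i+\k_i/2)$, so that $(v,y^2)$ is a chart along $E_i$ of the blown-up surface. This remains true for $\k_i=0$.

The normal bundle of $C$ is trivial and the Ueda type is one \cite[\S4]{ELO}. This means that there is a multivalued function $w$, defined modulo functions vanishing on $C$, which has a simple pole along $C$ and changes by $0$ and $-1$ along the periods $1$ and $\tau$. Its principal part is unique, so local determinations of $w$ agree up to bounded terms.

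Away from the four fixed points of $\iota$, the equation $q=\varpi(z)$ extends the coordinate $z$ from $C$ to $U$. Define $P$ there by $p\,dq=P\,dz$.

\begin{lemma}\label{lem:P}
Near any point of $C$ not fixed by $\iota$ we have $P=-2\pi i\,w+O(1)$.
\end{lemma}

{\it Proof}. The function $P$ has a simple pole along $C$ off the fixed points. Near a fixed point let $\ell(s)$ be the restriction of $d\log\zeta/dz$ to $C$. It has a simple pole at $s=0$, with residue $2$ in the coordinate $z$. For $s\neq0$ we have $\sqrt\zeta=s+O(y^2)$, and (\ref{node}) gives
\[
P=\frac{s\,\ell(s)}{y}+\nu_i\,\ell(s)+O(y).
\]
Hence the principal part of $P$ extends to a holomorphic section of the normal bundle. It is therefore a constant multiple $\lambda$ of the principal part of $w$. The function $g=(P-\lambda w)|_C$ is meromorphic in $z$, has residue $2\nu_i$ at the $i$-th fixed point, and has no other poles. It satisfies $g(z+1)=g(z)$ and $g(z+\tau)=g(z)+\lambda$. Integrating it around a period parallelogram and using (\ref{fuchs}), we get $-\lambda=2\pi i$. \qed

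Let $(X,Y)$ be the coordinates of $\P^1\times\P^1$, with sides
\[
L_1=\{X=0\},\quad L_2=\{Y=0\},\quad L_3=\{X=\infty\},\quad L_4=\{Y=\infty\}.
\]
Along each side $L_i$, any square-type pair $(V,D)$ is isomorphic to this standard one \cite[\S2]{ELO}. We call such an isomorphism a {\sl chart}. Changes of chart multiply $X$ and $Y$ by units, so $\log|X|$ and $\log|Y|$ are defined on $V-D$ up to bounded terms. We need only the following facts about the classifying map.

\begin{theorem}[\cite{LTV,ELO}]\label{thm:LTV}
The map $\LTV:U-C\to V-D$ is a biholomorphism of germs. As one approaches $C$, it satisfies
\begin{equation}\label{asym}
\log|X|=-2\pi\,\Im w+o(|w|),\qquad \log|Y|=-2\pi\,\Im(\tau w)+o(|w|).
\end{equation}
It carries $\iota$ to a free holomorphic involution of $V$ exchanging opposite sides. The quotient is $\underline V$, and the induced map is $\underline{\LTV}$.
\end{theorem}

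Formula (\ref{asym}) records the leading order of the construction. On each of four sectors, $\LTV$ is Serre's map $(z,w)\mapsto(e^{2\pi iw},e^{2\pi i(z+\tau w)})$ composed with a sectorial normalization, which changes $z$ and $w$ by $o(|w|)$.

\section{Riemann-Hilbert Correspondence at Infinity}\label{sec:RH}

Through $\RH$ we regard $x_1,x_2,x_3$ as $\iota$-invariant holomorphic functions on $U-C$.

\begin{lemma}\label{lem:growth}
Near $C$ we have $x_1=O(e^{2\pi|\Im w|})$ and $x_2=O(e^{2\pi|\Im(\tau w)|})$.
\end{lemma}

{\it Proof}. Let $\omega=1$ or $\tau$. First work near a point $z_*\in C$ not fixed by $\iota$. Choose the segment $z_0+[0,1]\,\omega$ so that it also misses $\pm z_*$, and substitute $\xi=\varpi(u)$ in (\ref{ode}). Since $\varpi'^2$ is a constant multiple of $\varpi(\varpi-1)(\varpi-t)$, the equation takes the form
\[
f_{uu}+O(1)f_u-(P^2+O(P))f=0
\]
uniformly on the segment. The vector $\mathbf f=(f+f_u/P,\ f-f_u/P)$ then satisfies
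\[
\mathbf f_u=(\mathrm{diag}(P,-P)+O(1))\,\mathbf f .
\]
Gronwall's inequality for $|\mathbf f|^2$ bounds the monodromy along the segment by a constant times $e^{|\Re(\omega P)|}$. By Lemma~\ref{lem:P} this is the required estimate.

Near a fixed point of $\iota$, take $s$ and a local determination of $1/w$ as coordinates. For small fixed $r$ and large $|w|$, the discs $\{|s|\le r,\ w=\mbox{const}\}$ lie in $U-C$. The estimate holds uniformly on their boundaries, hence on the discs by the maximum principle. \qed

The next lemma will be used again in \S\ref{sec:mero}.

\begin{lemma}\label{lem:cover}
Let $(V,D)$ be of square type and let $R=(x_1,x_2,x_3):V-D\to\Sol(\theta)$ be holomorphic. Suppose that $x_1$ and $x_2$ are meromorphic on $V$, with polar divisors $L_1+L_3$ and $L_2+L_4$. Then $R$ extends to an unramified double covering $(V,D)\to(\overline{\Sol}(\theta),\partial)$.
\end{lemma}

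{\it Proof}. On the projective cubic, $x_i$ is a conic bundle whose fiber over $\infty$ is the reduced union of two of the lines at infinity. The morphism $(x_1,x_2)$ to $\P^1\times\P^1$ has degree two and contracts only the line on which $x_3$ is finite. So it induces a finite morphism on $\overline{\Sol}(\theta)$. The components of $\partial$ are $\partial_1$ and $\partial_2$, with local equations $1/x_1$ and $1/x_2$. The function $x_1$ has degree two on $\partial_2$, and $x_2$ has degree two on $\partial_1$.

In a chart along $L_1$ the function $Xx_1$ is holomorphic near the compact curve $\{0\}\times\P^1$, so it depends on $X$ alone. The same argument applies along the other sides. Hence $(x_1,x_2):V\to\P^1\times\P^1$ is holomorphic. By finiteness and Riemann's extension theorem, $R$ extends holomorphically to $V$.

The restriction of $x_1$ to $L_2$ has two simple poles, at the corners. Thus $R$ maps $L_2$ isomorphically onto $\partial_2$. As $1/x_2$ is a local equation of both curves, $R$ is a local biholomorphism along $L_2$. The other sides are treated alike. Since $R^{-1}(\partial)=D$ and each $\partial_i$ is covered by two sides, the lemma follows. \qed

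{\it Proof of Theorem $\ref{thm:A}$}. Transport the $x_i$ to $V-D$ by $\LTV$. Put $\Lambda=\bigl|\log|X|\bigr|+\bigl|\log|Y|\bigr|$. Since $\tau$ is not real, (\ref{asym}) gives $|w|=O(\Lambda)$. Lemma~\ref{lem:growth} then yields
\[
\log|x_1|\le\bigl|\log|X|\bigr|+o(\Lambda),\qquad \log|x_2|\le\bigl|\log|Y|\bigr|+o(\Lambda).
\]
Therefore $x_1$ is meromorphic on $V$, with at most simple poles along $L_1$ and $L_3$ and no other poles. It is unbounded near $D$, because $\RH$ is surjective and the complement of an open neighborhood of the Okamoto divisor is compact. Being $\iota$-invariant, it has polar divisor exactly $L_1+L_3$. In the same way $x_2$ has polar divisor $L_2+L_4$. The double covering given by Lemma~\ref{lem:cover} is $\iota$-invariant, so it descends to the required isomorphism $\Phi$. \qed

\section{Stokes Data}\label{sec:stokes}

Let $\T=\C^\times\times\C^\times$. For $x=(X,Y)\in\T$ and $\mu\in\Z^2$ write $x^\mu=X^{\mu_1}Y^{\mu_2}$ and $|\mu|=|\mu_1|+|\mu_2|$. Let $\Pv$ be the set of primitive vectors of $\Z^2$, each with a choice of its argument, ordered by the argument. Let $e_i\in\Pv$ $(i\in\Z)$ have argument $(i-1)\pi/2$, and let $\rho:\Pv\to\Pv$ add $2\pi$ to the argument.

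For an interval $I\subset\Pv$ of angle less than $\pi$, let $G_I$ be the group of transformations
\begin{equation}\label{GI}
x\mapsto x\cdot\exp\sum_\mu a(\mu)\,x^\mu,\qquad a(\mu)\in\C^2,\quad |a(\mu)|\le c^{|\mu|}\ \mbox{ for some } c .
\end{equation}
Here $\mu$ runs over the nonzero lattice points on the rays of $I$, and the exponential is taken componentwise. If $I=[m,m']$, these are germs of automorphisms at the fixed point of the corresponding affine toric surface. They multiply each monomial by a unit, so they lift to toric modifications. We write $G_m$ for $G_{\{m\}}$.

\begin{definition}
A {\sl Stokes datum} $(\eta,K)$ consists of $\eta\in\T$ and elements $K_m\in G_m$ $(m\in\Pv)$ such that $K_{\rho m}=\eta K_m\eta^{-1}$ and the constant $c$ in (\ref{GI}) can be taken uniform on each bounded interval. Its {\sl support} is the set of exponents $\mu$ occurring in some $K_m$. We write $K_I$ for the ordered product of the $K_m$, $m\in I$, with later rays on the left.
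\end{definition}

The ordered factorization and the analyticity of its factors come from \cite{KS}. We prove the uniform version that we need.

\begin{lemma}\label{lem:factor}
Let $I=[e_i,e_{i+1}]$. Every $\varphi\in G_I$ is uniquely an ordered product of elements $K_m\in G_m$, $m\in I$, and these satisfy $(\ref{GI})$ with a common $c$. Conversely, if the $K_m$ satisfy $(\ref{GI})$ with a common $c$, then $K_J\in G_J$ for every interval $J\subset I$.
\end{lemma}

{\it Proof}. As formal series the factors exist and are unique, by induction on $|\mu|$. For $a=\sum a(\mu)x^\mu$ put $\|a\|(r)=\sum|a(\mu)|r^{|\mu|}$, using the maximum norm of $\C^2$. With $\ll$ denoting coefficientwise domination,
\[
\|a\circ(xe^g)\|(r)\ll\|a\|(re^{\|g\|(r)}).
\]
If $\|a\|$ converges, then by the implicit function theorem the equation $E=\|a\|(re^{E})$ has a convergent solution $E_a(r)$ with $E_a(0)=0$.

Let $\varphi=xe^a$ and fix $m$. Write $\varphi=\varphi''\circ\varphi'$, where $\varphi'$ collects the rays before $m$. Put $\varphi'^{-1}=xe^g$ and $\varphi''=xe^b$. Then $b-g=a\circ(xe^g)$. Since $b$ and $g$ have disjoint supports,
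\[
\|b\|+\|g\|\ll\|a\|(re^{\|g\|}).
\]
Induction on the degree gives $\|b\|,\|g\|\ll E_a$. The terms of $b$ on the ray of $m$ are those of $K_m$, and $E_a$ does not depend on $m$. This proves the first assertion.

Conversely, let $K_m=xe^{a_m}$ and $a=\sum a_m$, so that $\|a\|$ converges. A finite product $K_{m_k}\circ\dots\circ K_{m_1}=xe^{g_k}$ over distinct rays satisfies $g_k=\sum_{j\le k}a_{m_j}\circ(xe^{g_{j-1}})$. Induction on $k$ gives $\|g_k\|\ll E_a$. Each coefficient of $K_J$ depends on finitely many factors, so the same bound holds for $K_J$. \qed

Blowing up corners of $D$ produces longer cycles. As in toric geometry, their components $D_n$ are indexed by primitive vectors $n$ of the dual lattice, and $x^\mu$ has order $\la\mu,n\ra$ along $D_n$. For a positive basis $(m,m')$ of $\Z^2$, blow up until the four components given by the dual basis and its negative appear, and contract the others. We call the result the {\sl square model} attached to $(m,m')$. Passing to these models is the action of $\SL(\Z)$ on $\N$.

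Let $B$ be the preimage of $\SL(\Z)$ in the universal cover of $\SL(\R)$. It acts on $\Pv$, and $\rho$ generates the kernel of $B\to\SL(\Z)$. The group $\T\rtimes B$ acts on $\T$, with $h=sA$ acting by the rule
\begin{equation}\label{act}
x^\mu\circ h^{-1}=s^{-A\mu}\,x^{A\mu}.
\end{equation}
It acts on Stokes data by $\eta\mapsto A(\eta)$ and $(hK)_{Am}=hK_mh^{-1}$. The periodicity of $K$ says that $\eta\rho$ fixes $(\eta,K)$.

\begin{lemma}\label{lem:stokes}
The set $\N$ is in bijection with the set of Stokes data modulo $\T$, and the action of $\SL(\Z)$ is induced by that of $B$. The neighborhood with datum $(\eta,K)$ has charts $\Psi_m$ $(m\in\Pv)$, defined along the components $D_n$ with $\la m,n\ra>0$, such that
\begin{equation}\label{charts}
\Psi_{m'}=K_{[m,m')}\circ\Psi_m\quad(0<\arg m'-\arg m<\pi),\qquad \Psi_{\rho m}=\eta\,\Psi_m .
\end{equation}
\end{lemma}

{\it Proof}. A chart $\Psi_{e_i}$ along $L_i$ is unique up to $\T\ltimes G_{e_i}$, and consecutive charts differ by an element of $\T\ltimes G_{[e_i,e_{i+1}]}$. Let $i$ run through $\Z$ and adjust the constants one after another. The transitions then lie in $G_{[e_i,e_{i+1}]}$, and $\Psi_{e_{i+4}}=\eta\Psi_{e_i}$ for some $\eta\in\T$. Factor each transition by Lemma~\ref{lem:factor} and absorb its last factor into $\Psi_{e_{i+1}}$. The transitions become $K_{[e_i,e_{i+1})}$ for a Stokes datum $(\eta,K)$, and the only remaining freedom is a common element of $\T$. Conversely, Lemma~\ref{lem:factor} turns every datum into convergent gluing maps.

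For $e_i<m<e_{i+1}$, blow up until the two components with $\la m,n\ra=0$ appear. The chain $\{\la m,n\ra>0\}$ is the union of the two subchains on which, in addition, $\la e_i,n\ra>0$ or $\la e_{i+1},n\ra>0$. The maps
\[
K_{[e_i,m)}\circ\Psi_{e_i}\qquad\mbox{and}\qquad K_{[m,e_{i+1})}^{-1}\circ\Psi_{e_{i+1}}
\]
are defined along these subchains and agree on the overlap. They glue to a local biholomorphism $\Psi_m$ that maps the compact chain isomorphically onto its toric counterpart. Hence $\Psi_m$ is an isomorphism of germs, and (\ref{charts}) holds. For $A\in B$, the maps $A^{-1}\circ\Psi_{Ae_i}$ descend to charts of the square model attached to $(Ae_1,Ae_2)$. By (\ref{charts}) its datum is $A^{-1}(\eta,K)$. \qed

We record two consequences. First, the leading term of a meromorphic function along $D_n$ is unchanged by $K_{[m,m')}$ when $\la m,n\ra$ and $\la m',n\ra$ are positive. Secondly, an element $h=sA$ fixing the datum acts on $V$ bimeromorphically, and biholomorphically off $D$, by $\Psi_{Am}\circ h=h\circ\Psi_m$.

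\section{Finite Orbits}\label{sec:finite}

If $h=sA$ fixes $m\in\Pv$, then in coordinates $X=x^m$, $Y=x^{m'}$ given by a positive basis $(m,m')$ it has the form
\begin{equation}\label{twist}
h(X,Y)=(\beta X,\ \alpha X^lY).
\end{equation}
We call $\beta$ its {\sl multiplier} at $m$, and call $h$ a {\sl twist} if $l\ne0$.

\begin{definition}
A subgroup $H\subset\T\rtimes B$ is {\sl admissible} for $\eta\in\T$ if
\begin{enumerate}
\item[(a)] its image $\Gamma$ in $\SL(\Z)$ has finite index;
\item[(b)] it contains $\eta\rho$, and $\Gamma$ fixes $\eta$;
\item[(c)] whenever $h\in H$ fixes some $m\in\Pv$, its multiplier at $m$ has modulus one.
\end{enumerate}
\end{definition}

Conditions (a) and (b) force $\eta$ to be torsion. They also imply that the orbits of $H$ on $\Pv$ correspond to those of $\Gamma$ on primitive vectors, so there are finitely many. Choose representatives $m_1,\dots,m_r$. Let $d_j\le\infty$ be the order of the group of multipliers at $m_j$.

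\begin{theorem}\label{thm:class}
\begin{enumerate}
\item A square-type neighborhood has finite orbit under $\Gamma_2$, or equivalently under $\SL(\Z)$, if and only if its Stokes datum $(\eta,K)$ is fixed by a group admissible for $\eta$.
\item Let $H$ be admissible for $\eta$. The Stokes data $(\eta,K)$ fixed by $H$ correspond bijectively to tuples of convergent series
\[
f_j\in1+X^{d_j}\C\{X^{d_j}\}\qquad(j=1,\dots,r),
\]
where $f_j=1$ if $d_j=\infty$. The correspondence is given by
\begin{equation}\label{wall}
K_{m_j}(X,Y)=(X,\ Yf_j(X)),\qquad X=x^{m_j}.
\end{equation}
\end{enumerate}
\end{theorem}

The convergence in the second part depends on the following estimate.

\begin{lemma}\label{lem:ES}
Let $H$ be admissible and $m\in\Pv$. There is a constant $c$ such that $\bigl|\log|s^{Am}|\bigr|\le c\,|Am|$ for all $sA\in H$.
\end{lemma}

{\it Proof}. The point $\eta$ is torsion, and $H\cap\T$ is unitary by (c). So $b(A)=\log|s|$ is a well-defined cocycle of $\Gamma$ with values in the dual plane $\R^2$, and we must bound $\la Am,b(A)\ra$. By (c), $b(A)$ lies in $(A-1)\R^2$ for every unipotent $A$. Replacing $m$ by finitely many translates, we may pass to a subgroup of finite index, and so assume that $\Gamma$ lies in the principal congruence subgroup of level three. Then $b$ is a parabolic cocycle.

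By the Eichler-Shimura isomorphism \cite[Theorem 8.4]{Shimura}, every parabolic class in $H^1(\Gamma,\R^2)$ is the class of the real periods of a cusp form of weight three. Thus there are a cusp form $\phi$ and a map $J$ from the upper half-plane to $\R^2$ with
\[
dJ=\Re\bigl(\phi(u)\,(u,1)\,du\bigr),\qquad J(Au)=AJ(u)+b(A).
\]
For a primitive $\mu$, let $j(\mu)$ be the limit of $\la\mu,J(u)\ra$ along a geodesic ending at the cusp $-\mu_2/\mu_1$. On the geodesic from $i$ to that cusp, with arc length $\ell$, we have
\[
|\mu_1u+\mu_2|\,(\Im u)^{-1/2}\le|\mu|\,e^{-\ell/2},\qquad |du|=\Im u\,d\ell .
\]
Since $|\phi(u)|(\Im u)^{3/2}$ is bounded, integration gives $j(\mu)=O(|\mu|)$. Finally $\la Am,b(A)\ra=j(Am)-j(m)$. \qed

{\it Proof of Theorem $\ref{thm:class}$}. A group satisfying (a) and (b) contains a twist at every $m$. To find one, lift a nontrivial unipotent element of $\Gamma$ fixing the vector $m$, and correct the argument by a power of $\eta\rho$.

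We prove the second part first. Write $K_m=(Xa(X),Yf(X))$ with $a(0)=f(0)=1$. It commutes with (\ref{twist}) if and only if
\[
a(\beta X)=a(X),\qquad l\log a(X)=\log f(\beta X)-\log f(X).
\]
By the first equation, $\log a$ contains only powers $X^k$ with $\beta^k=1$. No such power occurs on the right of the second. Applied to a twist, this gives $a=1$. The remaining condition is that $f(\beta X)=f(X)$ for every multiplier $\beta$. So an invariant datum has the form (\ref{wall}), and it is determined by the $f_j$.

Conversely, given the $f_j$, the rule $K_{Am_j}=hK_{m_j}h^{-1}$ for $h=sA\in H$ is consistent by the same computation. It is periodic because $\eta\rho\in H$. Write $\log f_j=\sum b_kX^k$. By (\ref{act}), the coefficient of $K_{Am_j}$ at $\mu=kAm_j$ has norm at most
\[
|b_k|\,|s^{Am_j}|^{-k}\,|Am_j| .
\]
By Lemma~\ref{lem:ES} this is at most $c^{|\mu|}$, with $c$ independent of $h$. Hence $(\eta,K)$ is a Stokes datum.

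For the first part, sufficiency follows from Lemma~\ref{lem:stokes}. Suppose that the orbit is finite. Then the stabilizer $H$ of $(\eta,K)$ satisfies (a) and (b). If $K$ is trivial, lift a free subgroup of finite index in $\Gamma$ to $B$. Together with $\eta\rho$ it generates an admissible group fixing the datum.

If $K$ is nontrivial, we show that $H$ itself satisfies (c). Otherwise some element (\ref{twist}) of $H$ has $|\beta|\ne1$. Multiplying by a power of a twist, we may also assume $l\neq0$. Then
\[
X^aY^b\circ h^k=\alpha^{bk}\beta^{ak+blk(k-1)/2}\,X^{a+blk}Y^b .
\]
The support is nonempty and $\Gamma$-invariant, so it contains exponents $(a,b)$ with either sign of $b$. Choose one with $bl\log|\beta|>0$. Conjugation by $h^k$ produces coefficients of $K$ of size at least $e^{\varepsilon k^2}$, for some $\varepsilon>0$ and all large $k$. Their exponents have norm $O(k)$, and their rays stay in a bounded interval. This contradicts the definition of a Stokes datum. \qed

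{\it Proof of Theorem $\ref{thm:B}$}. Take $\eta=1$ and let $H$ be the preimage of $\Gamma_2$ in $B$. All multipliers equal $1$. There are three orbits of primitive vectors, namely the nonzero classes modulo $2$. Theorem~\ref{thm:class} now provides $V(f)$ for every triple $f$.

If $V(f)\simeq V(f')$, there is $s\in\T$ such that $f_j'(X)=f_j(s^mX)$ for all primitive $m$ in the $j$-th class. Comparing $m$ with $-m$ gives $f_j(s^{2m}X)=f_j(X)$. Unless $f_j=1$, this leaves finitely many values for $s^m$. In either case there are finitely many possibilities for $f_j'$. \qed

\section{Meromorphic Functions}\label{sec:mero}

\begin{definition}\label{def:cover}
Let $(\eta,K)$ be the datum of $V$, and let $Z\subset\T$ be a finite group commuting with all $K_m$. The datum descends to the torus $\T/Z$. After a choice of a positive basis of characters it defines a square-type neighborhood $V'$. We then call $V$ a {\sl toric cover} of $V'$.
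\end{definition}

In the charts of Lemma~\ref{lem:stokes}, the quotient $V/Z$ differs from $V'$ by toric modifications at the corners. So the meromorphic functions on $V'$ are the $Z$-invariant ones on $V$. In particular $V$ has a nonconstant one if and only if $V'$ does. This proves the ``if'' part of Theorem~\ref{thm:C}.

Now let $V$ have finite orbit, and suppose that the field $\M$ of meromorphic germs along $D$ is larger than $\C$. If $K$ is trivial, take $Z=\la\eta\ra$. Then $V'$ is the standard neighborhood in $\P^1\times\P^1$, which is $V_\theta$ for the Cayley cubic $\theta=(0,0,0,-4)$.

Otherwise the support spans a $\Gamma$-invariant sublattice of finite index. Dividing by its annihilator $Z$ preserves finiteness of the orbit. We may therefore assume from now on that
\begin{equation}\label{prim}
\mbox{the support of $K$ spans $\Z^2$.}
\end{equation}
We shall show that $V$ is then a Painlev\'e neighborhood.

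Let $H$ be the stabilizer of the datum. Given $m$, we work in the square model attached to a positive basis $(m,m')$, with $X=x^m$ and $Y=x^{m'}$. By Theorem~\ref{thm:class} we have $K_m=(X,Yf_m(X))$. Hence the form $\Omega=d\log X\wedge d\log Y$ is globally defined, and the transitions $K_I$ at the corners preserve the coordinate $X$ on $L_2$ and $L_4$. The chart $\Psi_m$ embeds $\M$ in $F(Y)$, where $F$ is the field of convergent Laurent series in $X$.

Call $m$ {\sl tame} if $H$ contains a twist at $m$ with multiplier $1$. If $K_m$ is nontrivial, the multipliers at $m$ are roots of unity, so $m$ is tame.

\begin{lemma}\label{lem:g}
Let $m$ be tame. There are an integer $k=k_m\ge1$ and a constant $c=c_m\ne0$ with the following properties.
\begin{enumerate}
\item We have $\M\cap F=\C(g_m)$, where $g_m$ has no poles off $D$ and equals $X^k+cX^{-k}$ in all the charts $\Psi_{\pm m}$ and on $L_2$ and $L_4$.
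\item The field $\M$ is the function field of a conic over $\C(g_m)$. Its points $Y=0$ and $Y=\infty$ are defined over $\C(X^k)$ and are conjugate. Thus, if $u\in\M$ has no pole along $L_2$, it has none along $L_4$; its two restrictions lie in $\C(X^k)$ and are exchanged by $X^k\mapsto cX^{-k}$.
\end{enumerate}
\end{lemma}

{\it Proof}. Let $\sigma(X,Y)=(X,\lambda Y)$ be the twist, where $\lambda=\alpha X^l$. Its fixed field in $F(Y)$ is $F$, so its fixed field in $\M$ is $\M_m=\M\cap F$. An element of $\M_m$ restricts to the compact curve $L_2$, hence is a rational function of $X$. Being $\sigma$-invariant, it depends only on $X$ in the charts $\Psi_{-m}$ as well. By restriction to $L_2$ and $L_4$, it is given by the same rational function in all these charts.

We claim that $\M\not\subset F$. Otherwise, applying $H$, the same inclusion would hold for some $m''$ not parallel to $m$. Take a nonconstant function and subtract a constant, if necessary, so that it has a zero or a pole at $X=0$. Along a component $D_n$ common to the two charts, its leading term would be a nonconstant monomial in both $x^m$ and $x^{m''}$. This is impossible.

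By L\"uroth's theorem, $F\M$ is generated over $F$ by one nonconstant rational function of $Y$. As $F\M$ is $\sigma$-stable, the critical points of this function form a finite $\sigma$-invariant set, which must lie in $\{0,\infty\}$. So $F\M=F(Y^d)$ for some $d\ge1$. The fields $\M$ and $F$ are linearly disjoint over $\M_m$, because linear dependence over the fixed field of $\sigma$ is detected by the Casorati determinant $\det(\sigma^iu_j)$. Consequently $\M$ is the function field of a conic $Q$ over $\M_m$.

The twist acts on $Q$ with two geometric fixed points, $Y=0$ and $Y=\infty$, where its derivatives are $\lambda^{\pm d}$. It has no other periodic points. It follows that $\lambda^d+\lambda^{-d}\in\M_m$, and that each fixed point has field of definition $\M_m(\lambda^d)$. The extension $\C(X)/\C(\lambda^d+\lambda^{-d})$ is Galois with dihedral group. Hence $\M_m=\C(g)$ with
\[
g=X^k\qquad\mbox{or}\qquad g=X^k+cX^{-k}\quad(c\ne0),
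\]
and in both cases $\M_m(\lambda^d)=\C(X^k)$. In particular $\M$ has transcendence degree two.

We next show that $g$ has no point of indeterminacy on $D$. Such a point would be a smooth point of $D$ on $L_2$ or $L_4$, where $\sigma$ is a local biholomorphism fixing the side pointwise. Resolve the indeterminacy, and let $E$ be one of the finitely many exceptional curves on which $g$ is nonconstant. The valuation $\mathrm{ord}_E$ is trivial on $\M_m$. It is nontrivial on $\M$, since $\M$ cannot embed in $\C(E)$. Thus it defines a closed point of $Q$. This point is periodic, because $\sigma$ preserves $g$ and so permutes these valuations. Therefore $\mathrm{ord}_E$ is a positive multiple of $\mathrm{ord}_{L_2}$ or $\mathrm{ord}_{L_4}$ on $\M$.

Consider the derivation $\delta u=(dg\wedge du)/\Omega$ of $\M$. In the chart $\Psi_m$ it equals $Xg'(X)\,Y\partial_Y$, so it does not lower the order along $L_2$ or $L_4$. On the other hand, $\Omega$ has no pole along $E$, as $E$ lies over a smooth point of its reduced polar divisor. In coordinates $(g,r)$ with $E=\{r=0\}$ we thus have $\delta=a^{-1}\partial_r$ with $a$ holomorphic. Hence $\delta$ lowers every nonzero order along $E$. This contradiction excludes indeterminacy.

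It follows that $g$ has no poles off $D$, since a polar curve would meet $L_2$ or $L_4$ at a point where the restriction of $g$ is finite.

It remains to exclude $g=X^k$. In that case $g$ has no zeros off $D$ either, and its leading term along every $D_n$ is $x^{km}$. A translate $\tilde g$ of $g$ under $H$, suitably scaled, has the same property with an independent exponent $km''$. Near $L_i$ the quotients $g/x^{km}$ and $\tilde g/x^{km''}$ are holomorphic and equal to $1$ on $L_i$, so they depend only on $x^{e_i}$. Changing the charts by elements of $G_{e_i}$ makes both quotients equal to $1$. All transitions are then trivial, contrary to (\ref{prim}). \qed

\begin{lemma}\label{lem:mult}
Let $m_1,m_2,m_3$ be tame and pairwise non-parallel. Put $\mu_i=k_{m_i}m_i$ and $c_i=c_{m_i}$. If $b\mu_3=j\mu_1+a\mu_2$ with integers $a,b,j$, then $c_3^b=c_1^jc_2^a$. Moreover every $m$ is tame.
\end{lemma}

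{\it Proof}. Since $c_{-m}=c_m^{-1}$, we may assume $a,b>0$. Work in a square model for $m=m_1$ and compare leading terms. The restrictions of $g_{m_3}^b/g_{m_2}^a$ to $L_2$ and $L_4$ are, in some order, $X^{kj}$ and $c_3^bc_2^{-a}X^{-kj}$. Lemma~\ref{lem:g}(2) gives the formula.

Choose non-parallel $m_1,m_2$ with nontrivial Stokes factors, and conjugate by $\T$ so that $c_1=c_2=1$. By the formula, $c_m$ is a root of unity for every tame $m$. For $sA\in H$, rule (\ref{act}) gives $c_{Am_i}=s^{2A\mu_i}$ for $i=1,2$. So $s$ is torsion. All multipliers are therefore roots of unity, and a power of any twist has multiplier $1$. \qed

\begin{lemma}\label{lem:k}
We have $k_m=1$ for every $m$.
\end{lemma}

{\it Proof}. Put $k=k_m$ and $k'=k_{m'}$. As $g_{m'}$ has no poles off $D$, it is a Laurent polynomial in $Y$ in the chart $\Psi_m$. By (\ref{charts}), the second coordinate of $\Psi_{m'}$ is $Yf_m(X)(1+O(Y))$, and that of the preceding chart $\Psi_{-m'}$ is $Y(1+O(1/Y))$. Hence
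\begin{equation}\label{extreme}
g_{m'}=Y^{k'}+\dots+c_{m'}f_m(X)^{-k'}\,Y^{-k'} .
\end{equation}
Over $\C(X^k)$ the conic $Q$ has a coordinate $W$ with its zero and pole at the two fixed points, and $W=b(X)Y^d$ for some $b\in F$. The function $g_{m'}$ is a Laurent polynomial in $W$ over $\C(X^k)$, and the product of its two extreme coefficients does not depend on $b$. So $f_m^{k'}\in\C(X^k)$, and $f_m$ is a power series in $X^k$.

By (\ref{prim}), the vectors $k_mm$ therefore span $\Z^2$. Fix $m$, and assign to each nonzero $u\in\M$ an exponent in $\Z^2$ by taking its leading term first along $L_2$ and then at $X=0$. This is a homomorphism, and it sends $g_{m''}$ to $\pm k_{m''}m''$. Hence it is surjective. An element with exponent $m$ restricts to a function on $L_2$ with a simple zero at $X=0$. This restriction lies in $\C(X^k)$, so $k=1$. \qed

{\it Proof of Theorem $\ref{thm:C}$}. Take $m_1=(1,0)$, $m_2=(0,1)$, $m_3=(1,1)$ and write $g_i=g_{m_i}$. Conjugate by $\T$ so that $c_1=c_2=1$. Then $c_3=1$ by Lemmas~\ref{lem:mult} and~\ref{lem:k}. Put
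\[
G=g_1^2+g_2^2+g_3^2-g_1g_2g_3 .
\]
Along $L_2$ the leading terms of $g_1,g_2,g_3$ are $X+X^{-1}$, $Y^{-1}$, $(XY)^{-1}$. The terms of order $-2$ in $G$ cancel, so $G$ has at most a simple pole there. The same cancellation occurs along $L_1$ and along $D_{(-1,1)}$, which are the neighbors of $L_2$ after the corner $L_2\cap L_3$ is blown up.

Write $G=\gamma(X)/Y+O(1)$ along $L_2$. Since $G$ has no poles off $D$, the function $\gamma$ is a Laurent polynomial. The two corners of $L_2$ have coordinates $(X,Y)$ and $(1/X,XY)$. The bounds on the poles show that $X\gamma$ is holomorphic at $X=0$ and that $\gamma$ is holomorphic at $X=\infty$. Hence $\gamma=a+b/X$ with constants $a$ and $b$.

The function $G-ag_2-bg_3$ thus has no pole along $L_2$, and by Lemma~\ref{lem:g} none along $L_4$. It has no poles off $D$, so it lies in $\M\cap F=\C(g_1)$. Since $g_1$ takes every finite value on $L_2$, it is a polynomial in $g_1$. Its pole along $L_1$ is at most simple, so its degree is at most one.

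We conclude that $G$ is an affine-linear function of $g_1,g_2,g_3$. In other words, the functions $x_i=-g_i$ satisfy (\ref{cubic}) for some $\theta$. The polar divisors of $x_1$ and $x_2$ are $L_1+L_3$ and $L_2+L_4$, so Lemma~\ref{lem:cover} gives $V\simeq V_\theta$. \qed

\end{document}
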